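\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{Centering Data Deflates the Dynamic Mode Decomposition:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic mode decomposition (DMD) fits a matrix to a time series and describes the dynamics through the eigenvalues and eigenvectors of that matrix. Hirsh, Harris, Kutz and Brunton showed that, for linear dynamics, centering the data turns an eigenvalue $1$ into $0$ and preserves the other eigenvalues and modes. Their proof combines Vandermonde factorizations, update formulas for the pseudoinverse, and a theorem on rank-one perturbations. We give a short proof that needs none of these. Centered snapshots span the same space as successive differences, and it follows that, in a suitable orthonormal basis, centering erases at most one column of a block triangular matrix. The argument does not require diagonalizability. It also identifies exactly one borderline situation in which the original statement fails. The accompanying theorems on uniqueness and on affine systems follow in a few lines each.
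\end{abstract}

\section{Introduction}

Measurements of a physical system often fluctuate about a steady background, and subtracting the mean is a routine first step in analyzing them. When the analysis is meant to reveal frequencies and growth rates, one needs to know whether this step changes the answer.

For the \emph{dynamic mode decomposition} (DMD) \cite{rowley,schmid,tu}, the answer depends on how the mean is removed. Chen \emph{et al.}~\cite{chen} found that subtracting the overall mean can reduce the companion form of DMD to a discrete Fourier transform. Seenivasaharagavan \emph{et al.}~\cite{seeni} later gave a necessary and sufficient condition for this to happen. Hirsh \emph{et al.}~\cite{hirsh} instead center the two snapshot matrices separately. Their central result \cite[Theorem~5.2]{hirsh} says that, for well-posed linear data, the centered DMD matrix inherits the eigenvalues and eigenvectors of the uncentered one, except that an eigenvalue $1$ becomes $0$.

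The proof in \cite{hirsh} is the only one we know. It uses a rank lemma for Vandermonde matrices, a factorization of the data, a uniqueness theorem, and a row-space test for the eigenvalue $1$. It then applies two cases of the rank-one update formula for pseudoinverses \cite{cookbook} and a theorem on eigenvalues of rank-one updates \cite{ding}.

In this note we compare the \emph{ranges} of the data matrices, so that no pseudoinverse has to be computed. If the snapshots span $\U$ and are generated by $A$, then the centered snapshots span $(A-I)\U$. This subspace is either $\U$ itself or a hyperplane in $\U$, and the two possibilities are the two halves of the theorem. The proof uses the rank--nullity theorem, the fact that $YY^\dagger$ is the orthogonal projection onto $\range Y$, and the eigenvalues of a block triangular matrix.

The same subspaces give short proofs of the three other theorems in the summary table of \cite{hirsh}, including the main uniqueness theorem; see Table~\ref{tab}. Some of the printed statements need a correction, and we justify each correction with an explicit example. In particular, the central theorem can fail when the snapshots $x_1,\dots,x_T$ are linearly independent and $1$ is not an eigenvalue. We prove it in every well-posed case in which it is true.

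\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Result & In \cite{hirsh} & Here & Correction\\
\midrule
Centering, linear data & Thm.~5.2 & Thm.~\ref{thm:main} & borderline case (Prop.~\ref{prop:border})\\
Uniqueness, linear data & Thm.~4.5 & Thm.~\ref{thm:unique} & meaning of ``not orthogonal''\\
Uniqueness, affine data & Thm.~4.7 & Thm.~\ref{thm:affine} & the fixed point is unique; $b$ need not be\\
No centering, affine data & Thm.~5.3 & Thm.~\ref{thm:bias} & $b\neq0$ is required\\
\bottomrule
\end{tabular}
\caption{The results proved in this note. Statements and numbering refer to the June 2019 arXiv version of \cite{hirsh}.}
\label{tab}
\end{table}

The ingredients are classical. Krylov subspaces have been part of DMD from the start \cite{rowley,schmid}, and they govern which linear and affine systems can be identified from one trajectory \cite{cheng,duan,stanhope}. Krake \emph{et al.}~\cite{krake} prove exact recovery for uncentered DMD with Vandermonde matrices. Quinlan~\cite{quinlan} does so by restricting to the Krylov subspace, which is also the idea behind our Theorem~\ref{thm:unique}. Differencing to remove a constant and deflating through an invariant subspace are standard devices, and Inzerilli \emph{et al.}~\cite{inzerilli} interpret centering as deflation of the Koopman operator of an ergodic system. Our contribution is the route to the centering theorem through Lemma~\ref{lem:key}, together with the exact description of the borderline case.

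Section~\ref{sec:background} fixes notation, and Section~\ref{sec:center} finds the range of the centered data. Section~\ref{sec:unique} treats uniqueness. Section~\ref{sec:compare} proves the centering theorem, using only Sections~\ref{sec:background} and~\ref{sec:center}, and ends with the examples.

\section{Background}\label{sec:background}

Let $x_1,\dots,x_{T+1}\in\R^n$ be snapshots, with $T\ge1$, and put
\[
X_1=[\,x_1\ \cdots\ x_T\,],\qquad X_2=[\,x_2\ \cdots\ x_{T+1}\,],\qquad \U=\range X_1 .
\]
Since eigenvectors may be complex, spans and ranges are taken in $\C^n$. We write $P_{\V}$ for the orthogonal projection onto a subspace $\V$. The data are \emph{linear} if $x_{j+1}=Ax_j$ for $j=1,\dots,T$, and \emph{affine} if $x_{j+1}=Ax_j+b$ for these $j$, where $A$ and $b$ are real.

\subsection{Exact DMD}

Exact DMD \cite{tu} computes the eigenvalues and eigenvectors of $\hat A=X_2X_1^\dagger$, where $\dagger$ denotes the Moore--Penrose pseudoinverse. Every matrix $Y$ satisfies $YY^\dagger=P_{\range Y}$. For linear data we have $X_2=AX_1$, and therefore
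\begin{equation}\label{eq:hat}
\hat A=AP_{\U}.
\end{equation}

We will use the following familiar property of Krylov sequences.

\begin{lemma}\label{lem:krylov}
Let $y_{j+1}=Ay_j$ for $1\le j<m$. If $y_1,\dots,y_m$ are linearly dependent, then $y_m\in\spn(y_1,\dots,y_{m-1})$.
\end{lemma}

\begin{proof}
Some $y_k$ is a linear combination of its predecessors. Multiply this relation by $A^{m-k}$.
\end{proof}

\subsection{Well-posed Problems}

The setting of \cite{hirsh} is a matrix $A$ of rank $r$ with $r$ distinct nonzero eigenvalues $\lambda_1,\dots,\lambda_r$. The corresponding eigenvectors $v_1,\dots,v_r$ form a basis of $\range A$, and $\C^n=\ker A\oplus\range A$.

\begin{definition}[{\cite[Definition~4.4]{hirsh}}]\label{def:wp}
Linear data generated by such a matrix are \emph{well-posed} if
\begin{enumerate}
\item[(a)] $x_1=v_0+\sum_{i=1}^r a_iv_i$ with $Av_0=0$ and $a_1,\dots,a_r\ne0$, and
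\item[(b)] either $T\ge r$ and $\range X_1=\range X_2$, or $T\ge r+1$.
\end{enumerate}
\end{definition}

In \cite{hirsh}, condition (a) is worded as $x_1$ being orthogonal to none of the $v_i$. The form above is the one used in the proofs there, and uniqueness is false under the literal wording (Example~\ref{ex:orth}). Theorem~\ref{thm:main} does not use (a) in either form. It needs only the following consequence of (b).

\begin{lemma}\label{lem:inv}
If $\rank A=r$ and linear data satisfy {\rm(b)}, then $A\U\subseteq\U$.
\end{lemma}

\begin{proof}
We have $A\U=\range X_2$, which settles the first alternative. In the second, the $T>r$ vectors $x_2,\dots,x_{T+1}$ lie in $\range A$ and are therefore dependent. Lemma~\ref{lem:krylov} gives $x_{T+1}\in\U$, so $\range X_2\subseteq\U$.
\end{proof}

\section{The Range of Centered Data}\label{sec:center}

Let $\mu_1$ and $\mu_2$ be the means of the columns of $X_1$ and $X_2$, and let $\one\in\R^T$ be the vector of ones. The centered data and the centered DMD matrix are
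\[
\bar X_1=X_1-\mu_1\one^\top,\qquad \bar X_2=X_2-\mu_2\one^\top,\qquad \bar A=\bar X_2\bar X_1^\dagger .
\]
Put $\W=\range\bar X_1$, and let $d_j=x_{j+1}-x_j$ for $j=1,\dots,T$.

Each column $x_j-\mu_1$ of $\bar X_1$ is an average of differences $x_j-x_k$ with $k\le T$, so it is a combination of $d_1,\dots,d_{T-1}$. Conversely, each of these $d_j$ is the difference of two adjacent columns of $\bar X_1$. Hence
\begin{equation}\label{eq:W}
\W=\spn(d_1,\dots,d_{T-1}),\qquad \U=\W+\spn(x_1).
\end{equation}
For linear or affine data, averaging the recursion gives $\mu_2=A\mu_1+b$ (with $b=0$ in the linear case). Thus $\bar X_2=A\bar X_1$, and as in \eqref{eq:hat},
\begin{equation}\label{eq:bar}
\bar A=AP_{\W}.
\end{equation}
Comparing $\hat A$ with $\bar A$ therefore amounts to comparing $\U$ with $\W$.

\begin{lemma}\label{lem:key}
Suppose the data are linear, and that either $\rank X_1<T$ or $A$ fixes a nonzero vector of $\U$. Then $\W=(A-I)\U$.
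\end{lemma}

\begin{proof}
Since $d_j=(A-I)x_j$, the vectors $d_1,\dots,d_T$ span $(A-I)\U$ and satisfy $d_{j+1}=Ad_j$. Either hypothesis gives $\dim (A-I)\U<T$, so they are dependent. By Lemma~\ref{lem:krylov} we may drop $d_T$ without changing the span, and the remaining vectors span $\W$.
\end{proof}

\section{Uniqueness of the Modes}\label{sec:unique}

Many matrices may generate the same snapshots. They all agree on a subspace determined by the data, so it is enough to show that this subspace contains the modes.

\subsection{Linear Models}

\begin{theorem}[Uniqueness for Linear Data]\label{thm:unique}
For well-posed linear data, $v_1,\dots,v_r\in\U$. If $A'X_1=X_2$ and $\rank A'\le r$, then the nonzero eigenvalues of $A'$ are exactly $\lambda_1,\dots,\lambda_r$. They are simple, with eigenvectors $v_1,\dots,v_r$. In particular, this holds for $A'=\hat A$.
\end{theorem}

\begin{proof}
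By Lemma~\ref{lem:inv}, $\U$ contains
\[
A\prod_{k\ne i}(A-\lambda_kI)\,x_1=a_i\lambda_i\prod_{k\ne i}(\lambda_i-\lambda_k)\,v_i ,
\]
which is a nonzero multiple of $v_i$. Since $A'=A$ on $\U$, we get $A'v_i=\lambda_iv_i$ for every $i$. A matrix of rank at most $r$ has at most $r$ nonzero eigenvalues, counted with multiplicity, so there are no others.
\end{proof}

\subsection{Affine Models}

\begin{definition}[{\cite[Definition~4.6]{hirsh}}]
Let $A$ be as in Definition~\ref{def:wp}, with no eigenvalue $1$. For affine data put $c=(I-A)^{-1}b$ and $y_j=x_j-c$, so that $y_{j+1}=Ay_j$. The affine data are \emph{well-posed} if the $y_j$ satisfy (a) and (b), with both lower bounds on $T$ raised by one.
\end{definition}

\begin{theorem}[Uniqueness for Affine Data]\label{thm:affine}
Suppose the affine data are well-posed, and write $y_1=v_0+\sum_{i=1}^r a_iv_i$ as in {\rm(a)}. Then $\W=\spn(v_0,v_1,\dots,v_r)$, and every model $x_{j+1}=A'x_j+b'$ of the data satisfies
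\begin{equation}\label{eq:fit}
A'=A\ \text{ on }\W,\qquad A'c+b'=c .
\end{equation}
If also $\rank A'\le r$, then the nonzero eigenvalues of $A'$ are exactly $\lambda_1,\dots,\lambda_r$, they are simple with eigenvectors $v_1,\dots,v_r$, and $c$ is the only fixed point of the model.
\end{theorem}

\begin{proof}
Let $\V=\spn(y_1,\dots,y_T)$. This space is invariant by Lemma~\ref{lem:inv} and equals $\spn(v_0,\dots,v_r)$ by Theorem~\ref{thm:unique}. Its dimension is at most $r+1$, and at most $r$ under the first alternative in (b), where $\V\subseteq\range A$. So $\dim\V<T$. The $y_j$ have the same centered data as the $x_j$, and Lemma~\ref{lem:key} gives $\W=(A-I)\V=\V$.

Subtracting consecutive equations gives $A'd_j=d_{j+1}=Ad_j$ for $j<T$, so $A'=A$ on $\W$. Since $y_1\in\W$,
\[
A'c+b'=(A'x_1+b')-A'y_1=x_2-y_2=c .
\]
If $\rank A'\le r$, we count nonzero eigenvalues as in Theorem~\ref{thm:unique}. None of them is $1$, so the fixed point is unique.
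\end{proof}

By \eqref{eq:bar}, the theorem applies to centered DMD, that is, to $A'=\bar A$ and $b'=\mu_2-\bar A\mu_1$. The statement in \cite{hirsh} also asserts that $b'=b$. By \eqref{eq:fit} this holds exactly when $A'c=Ac$, which can fail (Example~\ref{ex:bias}).

\section{Comparison of Centered and Uncentered DMD}\label{sec:compare}

\subsection{Systems without Bias}

We now prove the main theorem. By Lemma~\ref{lem:inv}, its invariance hypothesis holds for all well-posed data.

\begin{theorem}[Centering Linear Data]\label{thm:main}
Suppose the data are linear and $A\U\subseteq\U$.
\begin{enumerate}
\item If $1$ is an eigenvalue of $\hat A$, then the eigenvalues of $\bar A$, counted with multiplicity, are those of $\hat A$ with one $1$ replaced by $0$. Every eigenvector of $\hat A$ with eigenvalue $\lambda\ne1$ is an eigenvector of $\bar A$ with eigenvalue $\lambda$. For $\lambda\ne0,1$ the two eigenspaces are equal.
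\item If $1$ is not an eigenvalue of $\hat A$ and $\rank X_1<T$, then $\bar A=\hat A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrix $\hat A=AP_{\U}$ has its range in $\U$ and agrees with $A$ on $\U$. So $1$ is an eigenvalue of $\hat A$ exactly when $A-I$ fails to be injective on $\U$. Lemma~\ref{lem:key} thus applies in both parts and gives $\W=(A-I)\U$.

In part 2, $A-I$ is injective on $\U$. Hence $\W=\U$, and $\bar A=AP_{\W}=\hat A$.

In part 1, $\W\neq\U$, so $\W$ is a hyperplane in $\U$ by \eqref{eq:W}. Let $w\in\U$ be a unit vector orthogonal to $\W$. Because $A-I$ maps $\U$ into $\W$, we have $A\W\subseteq\W$ and $Aw=g+w$ with $g\in\W$. Let $B$ be the restriction of $A$ to $\W$. With respect to $\C^n=\W\oplus\spn(w)\oplus\U^\perp$, equations \eqref{eq:hat} and \eqref{eq:bar} read
\begin{equation}\label{eq:blocks}
\hat A=\begin{bmatrix}B&g&0\\0&1&0\\0&0&0\end{bmatrix},\qquad
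\bar A=\begin{bmatrix}B&0&0\\0&0&0\\0&0&0\end{bmatrix}.
\end{equation}
The diagonal blocks give the claim about eigenvalues. The two matrices agree on every vector whose middle coordinate is zero. By the middle rows, this includes every eigenvector of $\hat A$ with $\lambda\ne1$ and every eigenvector of $\bar A$ with $\lambda\ne0$.
\end{proof}

Part 2 of \cite[Theorem~5.2]{hirsh} is stated without the condition $\rank X_1<T$. The proof there does rely on it, through the inequality $T-1\ge r$ in the proof of \cite[Lemma~5.1]{hirsh}, where $r$ denotes $\rank X_1$. Well-posedness also allows $\rank X_1=T$, and the next result settles that case.

\begin{proposition}[The Borderline Case]\label{prop:border}
Suppose the linear data are well-posed, $1$ is not an eigenvalue of $\hat A$, and $\rank X_1=T$. Then $\W$ is a hyperplane in $\U$; let $w\in\U$ be a unit normal to it. If $Aw=0$, then $\bar A=\hat A$. If $Aw\ne0$, then some eigenpair $(\lambda_i,v_i)$ of $\hat A$ is not an eigenpair of $\bar A$.
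\end{proposition}

\begin{proof}
By \eqref{eq:W}, $\dim\W=T-1$. Hence $P_{\U}-P_{\W}=ww^*$ and $\hat A-\bar A=(Aw)w^*$, which proves the first claim.

Suppose that $Aw\ne0$ and that $\bar Av_i=\hat Av_i$ for all $i$. Then each $v_i$ is orthogonal to $w$ and lies in $\U$ by Theorem~\ref{thm:unique}. So $0\ne\range A\subseteq\W$. In particular $T\ge2$, and $x_1=Ax_1-d_1\in\W$. By \eqref{eq:W} this gives $\U=\W$, a contradiction.
\end{proof}

\subsection{Systems with Bias}

For well-posed affine data, centered DMD recovers the modes and the fixed point by Theorem~\ref{thm:affine}. Without centering, a fit exists only if the fixed point can serve as an additional mode.

\begin{theorem}[Affine Data without Centering]\label{thm:bias}
Suppose the affine data are well-posed and $b\ne0$. Then some matrix $A'$ satisfies $A'X_1=X_2$ if and only if $c\notin\spn(v_0,\dots,v_r)$. When it exists, $A'$ can be chosen diagonalizable. In particular, no such matrix exists if $r=n$.
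\end{theorem}

\begin{proof}
Recall that $\spn(v_0,\dots,v_r)=\W$. If $A'$ exists and $c\in\W$, then \eqref{eq:fit} with $b'=0$ gives $c=A'c=Ac$, so $b=0$, which is excluded.

If $c\notin\W$, define $A'$ to be $A$ on $\W$, to fix $c$, and to vanish on $(\W+\spn(c))^\perp$. This matrix is real and has a basis of eigenvectors, and $A'x_j=A'(y_j+c)=y_{j+1}+c=x_{j+1}$.
\end{proof}

The hypothesis $b\ne0$ is left implicit in \cite{hirsh}. It is necessary, because for $b=0$ we have $c=0\in\W$ and yet $A'=A$ fits the data.

\subsection{Small Examples}

The first example illustrates \eqref{eq:blocks}. The other three justify the remaining corrections in Table~\ref{tab}.

\begin{example}
Take $A=\left[\begin{smallmatrix}1/2&1\\0&1\end{smallmatrix}\right]$, $x_1=(0,1)^\top$ and $T=2$. Then $\hat A=A$, the space $\W$ is the first coordinate axis, and $\bar A=\diag(1/2,0)$. The mode with eigenvalue $1/2$ survives. The new null vector is the normal $w=(0,1)^\top$, which differs from the discarded background mode $(2,1)^\top$.
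\end{example}

\begin{example}
Take $A=\diag(2,3)$, $x_1=(1,1)^\top$ and $T=2$. These data are well-posed in either reading of (a), and $\hat A=A$. However, $\W$ is spanned by $(1,2)^\top$, so $\bar A=AP_{\W}$ has eigenvalues $14/5$ and $0$. Thus part 2 of Theorem~\ref{thm:main} is false if the condition $\rank X_1<T$ is omitted.
\end{example}

\begin{example}\label{ex:orth}
The matrix $A=\left[\begin{smallmatrix}2&1\\0&3\end{smallmatrix}\right]$ has eigenvectors $(1,0)^\top$ and $(1,1)^\top$, and $x_1=(1,0)^\top$ is orthogonal to neither. For every $T$, the matrix $\diag(2,5)$ has the same rank and generates the same snapshots. Uniqueness therefore requires condition (a) as stated in Definition~\ref{def:wp}.
\end{example}

\begin{example}\label{ex:bias}
For $T\ge2$, the snapshots $x_j=(2^{j-1},1)^\top$ are well-posed affine data for both of the rank-one models
\[
A=\begin{bmatrix}2&0\\0&0\end{bmatrix},\ \ b=\begin{bmatrix}0\\1\end{bmatrix}
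\qquad\text{and}\qquad
A'=\begin{bmatrix}2&1\\0&0\end{bmatrix},\ \ b'=\begin{bmatrix}-1\\1\end{bmatrix}.
\]
The models share the fixed point $(0,1)^\top$, but $b'\ne b$.
\end{example}

\section{Discussion}

For exact linear data, the uncentered and centered DMD matrices are the same operator composed with two orthogonal projections. Outside the borderline case, the ranges of these projections are $\U$ and $(A-I)\U$. This explains why $1$ is the only eigenvalue that centering can remove, and why the other modes do not move. The proof of Theorem~\ref{thm:main} never expands the data in eigenvectors, so it also covers matrices with Jordan blocks.

Like the theorems of \cite{hirsh}, our results concern noiseless data and the untruncated pseudoinverse. With noise or truncation, the identities \eqref{eq:hat} and \eqref{eq:bar} need not hold. Estimates in that setting would require control of how far the computed subspaces lie from $\U$ and $\W$, which we have not attempted.

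\end{document}
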